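\documentclass{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[top=3cm, bottom=3cm,left=3cm, right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[A short proof of the classification of quasi-trigonometric solutions]
{A short proof of the classification of quasi-trigonometric solutions of the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was shown by Pop and Stolin that the Lagrangian subalgebras which govern quasi-trigonometric solutions of the classical Yang--Baxter equation are described by isometries between sub-diagrams of Dynkin diagrams. Their proof rests on Delorme's classification of Manin triples. In this paper we give a short proof which uses only textbook facts on semisimple Lie algebras and algebraic groups. The usual induction over Levi subalgebras is replaced by one limit along a torus and the fact that two dense open sets meet. We also obtain the converse statement and the uniqueness of the data.
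\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the finite-dimensional theorem behind the classification of quasi-trigonometric solutions of the classical Yang--Baxter equation (CYBE). Let $\mf g$ be a simple complex finite-dimensional Lie algebra with Casimir element $\Omega$. The solutions in question have the form $v\Omega/(u-v)+p(u,v)$, with $p$ polynomial, and they account for one of the four twisting classes of Lie bialgebra structures on $\mf g[u]$, see \cite{MSZ}.

By \cite{KPSST,PS}, such a solution comes, up to gauge equivalence, from a vertex $\alpha$ of the extended Dynkin diagram and a Lagrangian subalgebra $\mf l$ of a semisimple Lie algebra $L_\alpha\times\mf g$. The subalgebra $\mf l$ has to be transversal to a fixed Lagrangian subalgebra $\Delta_\alpha$. The main theorem of I.~Pop and A.~Stolin \cite[Theorem 2.13]{PS} lists all such $\mf l$, up to conjugations preserving $\Delta_\alpha$.

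We know of three approaches to this result, apart from the original work of A.~Belavin and V.~Drinfeld \cite{BD}, which treats the diagonal of $\mf g\times\mf g$ in place of $\Delta_\alpha$.
\medskip

\textbf{Manin triples.} The proof in \cite{PS} specializes P.~Delorme's classification of Manin triples in reductive Lie algebras \cite{Del}. Delorme first describes a single Lagrangian subalgebra. He then uses the Bruhat decomposition to pass from a Manin triple to one in a smaller reductive algebra, and normalizes the whole chain of triples so obtained.
\medskip

\textbf{Double cosets.} E.~Karolinsky \cite{Kar} described all Lagrangian subalgebras of $\mf g\times\mf g$. S.~Evens and J.-H.~Lu \cite{EL} combined his description with an inductive classification of all orbits of the diagonal group, and recovered the Belavin--Drinfeld theorem. The double cosets needed when the diagonal is replaced by a subalgebra such as $\Delta_\alpha$ were classified by J.-H.~Lu and M.~Yakimov \cite{LY}, again by induction over Levi subgroups.
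\medskip

\textbf{Trigonometric solutions.} R.~Abedin and S.~Maximov \cite{AM} classified quasi-trigonometric solutions anew. They use sheaves of Lie algebras on a nodal cubic to reduce the problem to the Belavin--Drinfeld classification of trigonometric solutions.
\medskip

Our aim is a direct proof which needs none of these classifications, no Bruhat decomposition and no induction. Any Lagrangian subalgebra $\mf l$ is conjugate to a standard one, $\mf i'$, and the difficulty is to find a conjugation which preserves $\Delta_\alpha$. Let $\mathcal D$ be the group of $\Delta_\alpha$ and $T$ the maximal torus. Transversality makes $\mathcal D\mf l$ open in the conjugacy class of $\mf l$. A limit along $T$ shows that $\mathcal DT\mf i'$ is dense in the same class. So the two sets meet, and transversality then allows us to remove the factor from $T$.

Several ingredients are known. Lemma \ref{normal} is due to Karolinsky \cite{Kar} for $\mf g\times\mf g$ and to Delorme \cite[Theorem 1]{Del} in general. We include a complete proof. It uses the Cayley transform of \cite{BD} and the classical highest weight argument for subgroups which contain a maximal unipotent subgroup. Intersecting the images of two dominant maps is the device of Chevalley's proof that Cartan subalgebras are conjugate \cite[Ch.~VII, \S3]{Bou}. Degenerations of Lagrangian subalgebras appear in the study of orbit closures in \cite{EL}. Our contribution is Lemma \ref{torus} and its use in the proof of Theorem \ref{main}, which we have not seen in the literature.

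\section{Lagrangian subalgebras associated with quasi-trigonometric solutions}

Besides Cartan's criterion and the basic theory of parabolic subalgebras and of highest weights, we use the following two facts.

(F1) The inner automorphisms of a complex semisimple Lie algebra act simply transitively on its Weyl systems of generators, regarded as unordered sets of triples $(X_\beta,H_\beta,Y_\beta)$ \cite[Ch.~VIII, \S5]{Bou}.

(F2) If a morphism of smooth irreducible complex varieties has surjective differential at some point, then its image contains a nonempty Zariski open set \cite[Ch.~AG]{Bor}.
\medskip

Let $K$ be the Killing form of $\mf g$, $\mf h$ a Cartan subalgebra and $\Gamma$ a system of simple roots. Put $\alpha_0=-\alpha_{\max}$ and $\Gamma^{ext}=\Gamma\cup\{\alpha_0\}$. For $\beta\in\Gamma^{ext}$, denote the coroot by $H_\beta$ and fix root vectors $X_\beta$, $Y_\beta$ for $\beta$, $-\beta$ with $[X_\beta,Y_\beta]=H_\beta$.

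Fix $\alpha\in\Gamma$ and let $k$ be its coefficient in $\alpha_{\max}$. Grading the roots by the coefficient of $\alpha$, we get $\mf g=\mf g_{-k}\oplus\dots\oplus\mf g_k$ with $\mf h\subseteq\mf g_0$. The subalgebra $L_\alpha=\mf g_{-k}\oplus\mf g_0\oplus\mf g_k$ is semisimple, $K$ is nondegenerate on it, and $\Gamma^{ext}\setminus\{\alpha\}$ is a system of simple roots for it. Its positive roots are those of $\mf g_0$ together with all roots of $\mf g_{-k}$, since the latter are obtained from $\alpha_0$ by adding elements of $\Gamma\setminus\{\alpha\}$.

We write $\mf s_1=L_\alpha$ and $\mf s_2=\mf g$. Let $\mf s_j=\mf u_j^-\oplus\mf h\oplus\mf u_j^+$ be the triangular decompositions given by $\Gamma^{ext}\setminus\{\alpha\}$ and $\Gamma$ respectively. Then
\[
\mf r:=\mf s_1\times\mf s_2=\bar{\mf u}\oplus\mf t\oplus\mf u,\qquad
\bar{\mf u}=\mf u_1^+\times\mf u_2^-,\quad \mf t=\mf h\times\mf h,\quad \mf u=\mf u_1^-\times\mf u_2^+,
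\]
is a triangular decomposition as well. Orthogonal complements are taken with respect to $K$ in $\mf s_j$, and with respect to
\[
Q'((a,b),(c,d))=K(a,c)-K(b,d)
\]
in $\mf r$. A subspace is \emph{Lagrangian} if it equals its orthogonal complement. Two Lagrangian subspaces of $\mf r$ are \emph{transversal} if their sum is $\mf r$ or, equivalently, if their intersection is zero. The fixed Lagrangian subalgebra is
\[
\Delta_\alpha=\diag(\mf g_0)\oplus\bigl(\mf g_{-k}\times(\mf g_{-1}\oplus\dots\oplus\mf g_{-k})\bigr).
\]

Let $\mathcal G$ be the adjoint group of $\mf g$. Denote by $T$, $\mathcal D$ and $\mathcal R$ the connected subgroups of $\mathcal G\times\mathcal G$ with Lie algebras $\mf t$, $\Delta_\alpha$ and $\mf r$. They are algebraic; in particular, $\mathcal D$ is the semidirect product of a diagonally embedded Levi subgroup of $\mathcal G$ and a unipotent group. We write the adjoint action as multiplication.

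Let us recall the data of \cite{PS}, omitting most of the primes used there.

\begin{defn}\label{types}
A \emph{triple} $(\Gamma_1,\Gamma_2,A)$ consists of subsets $\Gamma_1\subseteq\Gamma^{ext}\setminus\{\alpha\}$, $\Gamma_2\subseteq\Gamma$ and a bijection $A:\Gamma_1\to\Gamma_2$ such that $K(H_{A\beta},H_{A\gamma})=K(H_\beta,H_\gamma)$ for all $\beta,\gamma\in\Gamma_1$. It is \emph{admissible} if every $\beta\in\Gamma_1$ is taken out of $\Gamma_1$ by some power of $A$, that is, if $A$ has no cycles. It is of \emph{type I} if it is admissible and $\alpha\notin\Gamma_2$. It is of \emph{type II} if $\alpha\in\Gamma_2$ and $(\Gamma_1\setminus\{A^{-1}\alpha\},\Gamma_2\setminus\{\alpha\},A)$ is admissible.
\end{defn}

A subset $\Gamma_j$ of the simple roots of $\mf s_j$ defines a parabolic subalgebra $\mf q_j=\mf m_j\oplus\mf z_j\oplus\mf n_j$ of $\mf s_j$. Here $\mf m_j$ is generated by the $X_\beta$ and $Y_\beta$ with $\beta\in\Gamma_j$, the space $\mf z_j\subseteq\mf h$ is the common kernel of $\Gamma_j$, and the nilradicals are chosen so that $\mf n_1\subseteq\mf u_1^-$ and $\mf n_2\subseteq\mf u_2^+$. The three summands are mutually orthogonal, $K$ is nondegenerate on $\mf m_j$ and on $\mf z_j$, and $\mf n_j^\perp=\mf q_j$.

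A triple defines an isomorphism $\tau:\mf m_1\to\mf m_2$ by $(X_\beta,H_\beta,Y_\beta)\mapsto(X_{A\beta},H_{A\beta},Y_{A\beta})$. It preserves $K$, since an invariant form on a semisimple Lie algebra is determined by its restriction to a Cartan subalgebra. Put
\[
\mf k=\{(x,\tau x):x\in\mf m_1\},\qquad \mf a=\mf z_1\times\mf z_2,\qquad \mf n=\mf n_1\times\mf n_2 .
\]
As $\mf k$ is Lagrangian in $\mf m_1\times\mf m_2$, for any subspace $E\subseteq\mf a$ we have
\begin{equation}\label{perp}
(\mf k\oplus E\oplus\mf n)^\perp=\mf k\oplus(E^\perp\cap\mf a)\oplus\mf n .
\end{equation}

\begin{defn}\label{standard}
The \emph{standard subalgebra} constructed from a triple and a Lagrangian subspace $\mf i_{\mf a}$ of $\mf a$ is
\[
\mf i'=\mf k\oplus\mf i_{\mf a}\oplus\mf n .
\]
\end{defn}

By \eqref{perp}, $\mf i'$ is a Lagrangian subalgebra of $\mf r$. Its Cartan part is $V:=\mf i'\cap\mf t=\mf f'\oplus\mf i_{\mf a}$, where $\mf f'$ is spanned by the pairs $(H_\beta,H_{A\beta})$, $\beta\in\Gamma_1$. Note that $\dim V=\dim\mf h$. The condition imposed on the data in \cite{PS} is
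\begin{equation}\label{cond}
V\cap\diag(\mf h)=0 .
\end{equation}
(There $\diag(\mf h)$ is written as the sum of $\diag(\mf h\cap[\mf g_0,\mf g_0])$ and the diagonal of the centre of $\mf g_0$.)

The first two lemmas bring an arbitrary Lagrangian subalgebra to standard form.

\begin{lem}\label{coiso}
Let $\mf p$ be a subalgebra of $\mf s=\mf s_j$ with $\mf p^\perp\subseteq\mf p$. Then $[\mf q,\mf q]\subseteq\mf p\subseteq\mf q$ for some parabolic subalgebra $\mf q$ of $\mf s$.
\end{lem}

\begin{proof}
By invariance, $\mf p^\perp$ is an ideal of $\mf p$. The trace form $K$ vanishes on it, so by Cartan's criterion it is solvable and lies in a Borel subalgebra $\mf b$ of $\mf s$. Hence $\mf p\supseteq\mf b^\perp=[\mf b,\mf b]$.

Let $w\in\bigwedge^{\dim\mf p}\mf s$ be the exterior product of a basis of $\mf p$. An element of $\mf s$ normalizes $\mf p$ exactly when it preserves the line $\mathbb Cw$. So $\mf p$ preserves this line, and $[\mf b,\mf b]$, which acts nilpotently, kills $w$. Write $w=\sum w_\lambda$, with nonzero $w_\lambda$ in distinct isotypic components of the $\mf s$-module $\bigwedge^{\dim\mf p}\mf s$. The projections onto these components commute with $\mf s$. Therefore $\mf p$ preserves each line $\mathbb Cw_\lambda$, and each $w_\lambda$ is a highest weight vector for $\mf b$. The common stabilizer $\mf q$ of these lines thus contains $\mf p$ and $\mf b$, and is parabolic.

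Now $[\mf q,\mf q]$ kills every $w_\lambda$, so it normalizes $\mf p$. Hence $\mf p\cap[\mf q,\mf q]$ is an ideal of $[\mf q,\mf q]$ containing $[\mf b,\mf b]$. This ideal contains the nilradical of $\mf q$ and has nonzero intersection with every simple factor of a Levi subalgebra, so it is all of $[\mf q,\mf q]$.
\end{proof}

\begin{lem}[Karolinsky, Delorme]\label{normal}
Every Lagrangian subalgebra $\mf l$ of $\mf r$ is $\mathcal R$-conjugate to a standard subalgebra.
\end{lem}

\begin{proof}
Let $\mf p_j$ be the projection of $\mf l$ to $\mf s_j$. From $\mf l=\mf l^\perp$ we get $\mf l\cap\mf s_j=\mf p_j^\perp$. Hence $\mf p_j^\perp\subseteq\mf p_j$, and $\mf l$ is the preimage in $\mf p_1\times\mf p_2$ of the graph of a Lie algebra isomorphism
\[
\theta:\mf p_1/\mf p_1^\perp\longrightarrow\mf p_2/\mf p_2^\perp .
\]
It preserves $K$ because $\mf l$ is isotropic. By Lemma \ref{coiso}, after a conjugation there are subsets $\Gamma_j$ with $\mf m_j\oplus\mf n_j\subseteq\mf p_j\subseteq\mf q_j$. Then $\mf n_j\subseteq\mf p_j^\perp\subseteq\mf z_j\oplus\mf n_j$, so the derived algebra of $\mf p_j/\mf p_j^\perp$ is identified with $\mf m_j$. Thus $\mf l$ contains $\mf n$ and the graph of an isometric isomorphism $\mf m_1\to\mf m_2$.

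Conjugate $\mf l$ by a suitable element of the connected group of $\mf m_2$, which preserves $\mf n$. By (F1), this isomorphism then takes the Weyl system of $\mf m_1$ to that of $\mf m_2$. So it is the map $\tau$ of a triple, and $\mf k\oplus\mf n\subseteq\mf l$. Taking orthogonal complements, we get $\mf l\subseteq\mf k\oplus\mf a\oplus\mf n$ from \eqref{perp}. Hence $\mf l=\mf k\oplus(\mf l\cap\mf a)\oplus\mf n$, and $\mf l\cap\mf a$ is Lagrangian in $\mf a$, again by \eqref{perp}.
\end{proof}

The next lemma takes the place of the induction. It holds for every triple, admissible or not.

\begin{lem}\label{torus}
For any standard subalgebra $\mf i'$ there exists $t\in T$ such that $\Delta_\alpha+\mf t+t\mf i'=\mf r$.
\end{lem}

\begin{proof}
A root vector of $\bar{\mf u}$ either lies in $\Delta_\alpha$ or is one of the two components of a pair $(x,x)\in\diag(\mf g_0)$, whose other component lies in $\mf u$. Therefore
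\begin{equation}\label{span}
\Delta_\alpha+\mf t+\mf u=\mf r .
\end{equation}
Likewise, a root vector $e_\gamma$ of $\mf u$ either lies in $\mf n$ or is one of the two components of a pair $(x,\tau x)\in\mf k$, whose other component lies in $\bar{\mf u}$. In both cases $e_\gamma+\bar e_\gamma\in\mf i'$ for some $\bar e_\gamma\in\bar{\mf u}$.

Choose $h\in\mf t$ on which all roots $\gamma$ of $\mf u$ are real and positive. The roots of $\bar{\mf u}$ are then negative on $h$. For real $c$, the subalgebra $\exp(ch)\mf i'$ contains the vectors
\[
e_\gamma+e^{-c\gamma(h)}\exp(ch)\bar e_\gamma ,
\]
which tend to the $e_\gamma$ as $c\to+\infty$. By \eqref{span}, the $e_\gamma$ span $\mf r$ modulo $\Delta_\alpha+\mf t$. Spanning is an open condition, so $t=\exp(ch)$ works for large $c$.
\end{proof}

We can now prove the classification. Part (i) is the main theorem of \cite{PS}, since $\mathcal D$ preserves $\Delta_\alpha$.

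\begin{thm}\label{main}
Let $\alpha$ be a simple root.

(i) Every Lagrangian subalgebra $\mf l$ of $L_\alpha\times\mf g$ transversal to $\Delta_\alpha$ is $\mathcal D$-conjugate to a standard subalgebra $\mf i'$ whose triple is of type I or II and which satisfies \eqref{cond}.

(ii) Every standard subalgebra which satisfies \eqref{cond} is transversal to $\Delta_\alpha$.

(iii) Standard subalgebras with different data $(\Gamma_1,\Gamma_2,A,\mf i_{\mf a})$ are not $\mathcal R$-conjugate.
\end{thm}

\begin{proof}
(i) Let $Z$ be the $\mathcal R$-orbit of $\mf l$ in the Grassmannian of $\mf r$. It is a smooth irreducible variety, and by Lemma \ref{normal} it contains a standard subalgebra $\mf i'$. Take $t$ as in Lemma \ref{torus}. At any point $\mf x\in Z$, the action gives a surjection of $\mf r$ onto the tangent space of $Z$. This surjection kills $\mf x$, because $\mf x$ is a subalgebra. The equalities $\Delta_\alpha+\mf l=\mf r$ and $\Delta_\alpha+\mf t+t\mf i'=\mf r$ therefore show that the morphisms
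\[
\mathcal D\to Z,\quad d\mapsto d\,\mf l,\qquad\text{and}\qquad \mathcal D\times T\to Z,\quad (d,s)\mapsto dst\,\mf i',
\]
have surjective differentials at the identity. By (F2) and the irreducibility of $Z$, their images meet. Hence
\[
\mf l=ds\,\mf i'\qquad\text{for some } d\in\mathcal D,\ s\in T.
\]

The subalgebra $s\mf i'=d^{-1}\mf l$ is transversal to $\Delta_\alpha$ and contains $sV=V$. Since $\diag(\mf h)\subseteq\Delta_\alpha$, this gives \eqref{cond}. By dimension, $\mf t=\diag(\mf h)\oplus V$, so $s=\exp(x)\exp(y)$ with $x\in\diag(\mf h)$ and $y\in V$. Here $\exp(x)\in\mathcal D$, and $\exp(y)$ preserves $\mf i'$ because $y\in\mf i'$. Thus $\mf l=d\exp(x)\,\mf i'\in\mathcal D\mf i'$.

If $A$ had a cycle $C\subseteq\Gamma_1$, then $\sum_{\beta\in C}(H_\beta,H_{A\beta})$ would lie in $V\cap\diag(\mf h)$. It would be nonzero, since the coroots of $\Gamma_1$ are linearly independent. So $A$ has no cycles, and neither has any restriction of $A$. The triple is therefore of type I if $\alpha\notin\Gamma_2$, and of type II otherwise.

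(ii) By \eqref{cond} we have $\mf t=\diag(\mf h)\oplus V\subseteq\Delta_\alpha+t\mf i'$ for all $t\in T$. So the element $t$ of Lemma \ref{torus} makes $t\mf i'$ transversal to $\Delta_\alpha$. Factoring $t$ as we factored $s$, we get $t\mf i'\in\mathcal D\mf i'$. Hence $\mf i'$ is transversal to $\Delta_\alpha$ too.

(iii) Suppose that $(g_1,g_2)\in\mathcal R$ takes one standard subalgebra to another. We can recover $\mf n_j$ as the set of nilpotent elements of $\mf i'\cap\mf s_j$, and $\mf q_j$ as $\mf n_j^\perp$. Conjugate parabolic subalgebras with a common Borel subalgebra are equal. So the two sets $\Gamma_j$ agree, and $g_j$ lies in the parabolic subgroup of $\mf q_j$. This subgroup acts on $\mf q_j/\mf n_j=\mf m_j\oplus\mf z_j$ by inner automorphisms of $\mf m_j$ and trivially on $\mf z_j$. Hence the two spaces $\mf i_{\mf a}$ agree, and the two maps $\tau$ differ by an inner automorphism of $\mf m_2$ which preserves the Weyl system. By (F1) they coincide, and so do the maps $A$.
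\end{proof}

\begin{rem}\label{BD}
The argument applies word for word to the vertex $\alpha_0$. One takes $\mf s_1=\mf g$ with simple roots $\Gamma$, and $\diag(\mf g)$ in place of $\Delta_\alpha$. Equality \eqref{span} still holds, and we obtain the Belavin--Drinfeld classification \cite{BD} of Lagrangian subalgebras of $\mf g\times\mf g$ transversal to the diagonal.
\end{rem}

\section{Gauge equivalence of quasi-trigonometric solutions}

It remains to explain what Theorem \ref{main} says about the CYBE. For this we quote the reduction of \cite{KPSST,PS}, which played no part in Section 2. Put
\[
\mathbb O_\alpha=\bigoplus_{r=-k}^{k}u^{-\lceil r/k\rceil}\mf g_r[[u^{-1}]] .
\]
Let $\pi:\mathbb O_\alpha\times\mf g\to L_\alpha\times\mf g$ be the homomorphism $(f,b)\mapsto(\bar f,b)$, where $\bar f$ is the sum of the coefficients of $f$ in $u^{-1}\mf g_k$, $\mf g_0$ and $u\mf g_{-k}$. Equip $\mf g((u^{-1}))\times\mf g$ with the form whose value on $(f,a)$ and $(g,b)$ is the constant term of $K(f,g)-K(a,b)$. The reduction consists of three statements.

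(1) Quasi-trigonometric solutions correspond bijectively to Lagrangian subalgebras $W$ of $\mf g((u^{-1}))\times\mf g$ which are complementary to $\{(f,f(0)):f\in\mf g[u]\}$ and contain $u^{-N}\mf g[[u^{-1}]]$ for some $N$. A gauge transformation $\sigma(u)\in\mathrm{Aut}_{\mathbb C[u]}(\mf g[u])$ acts on $W$ by $(\sigma(u),\sigma(0))$ \cite[Section 3]{KPSST}.

(2) Up to gauge equivalence, either the polynomial part of the solution is constant, or $W\subseteq\mathbb O_\alpha\times\mf g$ for some $\alpha\in\Gamma$ \cite[Section 4]{KPSST}.

(3) The subalgebras $W\subseteq\mathbb O_\alpha\times\mf g$ in (1) are exactly the $\pi^{-1}(\mf l)$, with $\mf l$ a Lagrangian subalgebra of $L_\alpha\times\mf g$ transversal to $\Delta_\alpha$ \cite[Theorem 2.6]{PS}.

\begin{cor}
Every quasi-trigonometric solution is gauge equivalent either to one with constant polynomial part, or to the solution given by $\pi^{-1}(\mf i')$ for some simple root $\alpha$ and some $\mf i'$ as in Theorem \ref{main}\,(i).
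\end{cor}

\begin{proof}
By (1)--(3) and Theorem \ref{main}, it suffices to lift the elements of $\mathcal D$ to gauge transformations. Let $f$ be an element of $\mf g_0\oplus\dots\oplus\mf g_{-k}$ or of $u\mf g_{-k}$. Then $f\in\mathbb O_\alpha$, and $\exp(\operatorname{ad}f)$ is a gauge transformation, since $f$ is constant or nilpotent. It preserves $\mathbb O_\alpha\times\mf g$ and induces the action of $\exp\pi(f,f(0))$ on $L_\alpha\times\mf g$. The elements $\pi(f,f(0))$ span $\Delta_\alpha$, so their exponentials generate $\mathcal D$.
\end{proof}

Solutions with constant polynomial part belong to the vertex $\alpha_0$ and are covered by Remark \ref{BD}. Different data may still give gauge equivalent solutions, through gauge transformations which do not come from $\mathcal R$. These coincidences are determined in \cite{AM}.

\end{document}
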